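# On the regularization property of nonlinear conjugate gradient methods for ill-posed problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nonlinear conjugate gradient methods, run without restarts and stopped by the discrepancy principle, regularize nonlinear ill-posed problems in Hilbert spaces. For the Dai–Yuan method with a suitable line search, we need only the tangential cone condition with $\eta<1/2$ and the stopping parameter required for the Landweber iteration. For the Fletcher–Reeves method with exact line search or the linearized step size, we use the strong tangential cone condition. With exact line search and range invariance we obtain the optimal rate $O(\delta^{1/2})$ under the benchmark source condition. Under a cone-type bound on the second and third derivatives, this method stops after at most $\delta^{-1-o(1)}$ steps, against the bound $O(\delta^{-2})$ for the Landweber iteration. The proofs sum, over the whole iteration history, a recursion used by Jin and Huang and by Gu and Jin to design adaptive heavy ball methods.

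*Keywords:* nonlinear conjugate gradient method, ill-posed problems, discrepancy principle, tangential cone condition, acceleration

## 1. Introduction

Let $X$ and $Y$ be real Hilbert spaces and let $F:\operatorname{dom}(F)\subset X\to Y$ be a differentiable operator. We study the equation
$$F(x)=y \tag{1.1}$$
when its solutions are unstable with respect to $y$, and only data $y^\delta$ with $\|y^\delta-y\|\le\delta$ are known.

The basic iterative method is the Landweber iteration, that is, the gradient method with constant step size for $f(x)=\frac12\|F(x)-y^\delta\|^2$. Suppose that, near the initial guess, $F$ satisfies the tangential cone condition
$$\|F(x)-F(\bar x)-F'(x)(x-\bar x)\|\le\eta\|F(x)-F(\bar x)\|,\qquad \eta<\tfrac12. \tag{1.2}$$
Hanke, Neubauer and Scherzer [13] proved that this iteration is then a regularization method when it is stopped by the discrepancy principle, at the first index $n_\delta$ with
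$$\|F(x_{n_\delta})-y^\delta\|\le\tau\delta,\qquad \tau>\frac{2(1+\eta)}{1-2\eta}. \tag{1.3}$$
Their bound on the number of steps is $O(\delta^{-2})$.

For linear $F$, the conjugate gradient (CG) method [14] is much faster. Nemirovskii [20] showed that it regularizes with optimal order, and it stops after $O(\delta^{-1})$ steps; see [6, 11]. Its nonlinear form is
$$g_n=F'(x_n)^*(F(x_n)-y^\delta),\qquad d_n=-g_n+\beta_nd_{n-1},\qquad x_{n+1}=x_n+\alpha_nd_n. \tag{1.4}$$
Here $\alpha_n$ comes from a line search, and $\beta_n$ is, for instance, the Fletcher–Reeves [7] or the Dai–Yuan [3] coefficient
$$\beta_n^{FR}=\frac{\|g_n\|^2}{\|g_{n-1}\|^2},\qquad \beta_n^{DY}=\frac{\|g_n\|^2}{\langle g_n-g_{n-1},d_{n-1}\rangle}.$$
The iteration (1.4), stopped by the discrepancy principle, has been applied to nonlinear inverse problems for decades [2]. To our knowledge, it has remained open whether it is a regularization method.

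The linear theory rests on orthogonal polynomials and is not available here. The optimization theory [1, 3, 9, 24] yields $\liminf\|g_n\|=0$, which does not control the iterates of an ill-posed problem. On general smooth strongly convex functions, the Fletcher–Reeves method need not beat the gradient method [5], and the accelerated bound in [19] is obtained by inserting steps of Nesterov's method.

Regularization theory has treated related iterations instead. Hanke [12] applies linear CG to successive linearizations, and Scherzer [22] studies steepest descent and a two-step algorithm. There are also results for sequential subspace optimization [23], two-point gradient methods [15], Nesterov's method with a locally convex residual functional [16], and an Anderson-accelerated Landweber iteration [8].

Our starting point is the adaptive heavy ball method of Jin and Huang [17] and its stochastic version by Gu and Jin [10]. These authors observed that the inner product of the momentum with the unknown error obeys a recursion whose only unknown input is controlled by the tangential cone condition. They use it to choose the momentum coefficient so that the error decreases at every step. Gu and Jin then obtain strong convergence by expanding the momentum in the past gradients.

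The method (1.4) is also a heavy ball method, but its coefficient is prescribed, so a decrease at every step cannot be enforced. We therefore sum the same recursion over all steps. Each past gradient then enters the error with one cumulative weight, and for the CG coefficients the line search bounds this weight by the total decrease of the residual. This leads to the following results.

- The Dai–Yuan method, and every method with $0\le\beta_n\le\beta_n^{DY}$, is a regularization method under (1.2) and (1.3), with a suitable line search (Theorems 3.4 and 3.6). No Lipschitz condition, restart or cap on $\alpha_n$ is needed.
- Under the strong tangential cone condition, the same holds for the Fletcher–Reeves method with exact line search or the linearized step size, for every $\tau>2$ (Theorem 4.1).
- With exact line search and range invariance, the Fletcher–Reeves method attains the rate $O(\delta^{1/2})$ under the benchmark source condition (Theorem 4.2).
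- Under a condition on $F''$ and $F'''$, it stops after at most $\delta^{-1-o(1)}$ steps, and after at most $\delta^{-1/2-o(1)}$ steps in the setting of Theorem 4.2 (Theorem 4.3). These are the exponents of the linear theory.

Section 2 contains two algebraic lemmas. Section 3 formulates the method and proves its regularization property. Section 4 deals with the classical step sizes, the rate and the number of iterations. Section 5 verifies the hypotheses for two model problems.

## 2. Preliminaries

In this section $x_0,g_0,g_1,\dots$ are arbitrary vectors of a real Hilbert space, $\alpha_n,\beta_n\ge0$, and
$$d_n=-g_n+\beta_nd_{n-1},\qquad x_{n+1}=x_n+\alpha_nd_n,\qquad d_{-1}=0,\quad\beta_0=0.$$
We set
$$s_n=-\langle g_n,d_n\rangle,\qquad q_n=2s_n-\|g_n\|^2,\qquad \pi_{i,n}=\prod_{j=i+1}^n\beta_j,\qquad \mu_{i,N}=\sum_{n=i}^{N-1}\alpha_n\pi_{i,n}.$$
Empty products equal one and empty sums equal zero. The weight $\mu_{i,N}$ is nondecreasing in $N$. We write $q^\pm=\max\{\pm q,0\}$.

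**Lemma 2.1.** *We have*
$$d_n=-\sum_{i\le n}\pi_{i,n}g_i,\qquad \|d_n\|^2=\sum_{i\le n}\pi_{i,n}^2q_i. \tag{2.1}$$
*For every vector $z$ and $0\le k\le N$, with $b_i=\langle g_i,x_i-z\rangle$,*
$$\|x_k-z\|^2-\|x_N-z\|^2=\sum_{i<N}(\mu_{i,N}-\mu_{i,k})\big(2b_i-q_i(\mu_{i,N}+\mu_{i,k})\big). \tag{2.2}$$

*Proof.* Squaring $\beta_nd_{n-1}=d_n+g_n$ gives $\|d_n\|^2-\beta_n^2\|d_{n-1}\|^2=q_n$, and (2.1) follows by induction.

It suffices to prove (2.2) for $k=0$, since the general case follows by subtraction. As in [10, 17], the cross term $\gamma_n=\langle d_n,z-x_n\rangle$ satisfies $\gamma_0=b_0$ and
$$\gamma_n=b_n+\beta_n\big(\gamma_{n-1}-\alpha_{n-1}\|d_{n-1}\|^2\big). \tag{2.3}$$
Write $\mu_n=\mu_{n,N}$. Put $\nu_n=\beta_{n+1}\mu_{n+1}$ for $n<N-1$, and $\nu_{N-1}=0$. Then $\alpha_n=\mu_n-\nu_n$. Summation by parts and (2.3) give
$$\sum_{n<N}\alpha_n\gamma_n=\sum_{n<N}\mu_nb_n-\sum_{n<N}\nu_n\alpha_n\|d_n\|^2 .$$
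Now sum the identities $\|x_{n+1}-z\|^2=\|x_n-z\|^2-2\alpha_n\gamma_n+\alpha_n^2\|d_n\|^2$ and use $\alpha_n^2+2\alpha_n\nu_n=\mu_n^2-\nu_n^2$. This yields
$$\|x_N-z\|^2-\|x_0-z\|^2=-2\sum_{n<N}\mu_nb_n+\sum_{n<N}(\mu_n^2-\nu_n^2)\|d_n\|^2 .$$
The last sum equals $\sum_{n<N}\mu_n^2(\|d_n\|^2-\beta_n^2\|d_{n-1}\|^2)=\sum_{n<N}\mu_n^2q_n$. ∎

For linear CG with exact data, (2.2) reduces to an error identity of Hestenes and Stiefel [14]. The next lemma collects descent properties due to Dai and Yuan [3, 4] and Al-Baali [1]; see also [9]. For a fixed $c_2\in(0,1)$ we consider two variants:

- **(DY)** $\ \langle g_n,d_{n-1}\rangle\ge-c_2s_{n-1}$ and $0\le\beta_n\le\beta_n^{DY}$. Here we set $Z=1$.
- **(FR)** $\ c_2<\frac12$, $\ |\langle g_n,d_{n-1}\rangle|\le c_2s_{n-1}$ and $0\le\beta_n\le\beta_n^{FR}$. Here we set $Z=1/(1-2c_2)$.

**Lemma 2.2.** *Let $g_0,\dots,g_m$ be nonzero, and let the same variant hold for all $1\le n\le m$. Then, for $0\le i\le n\le m$,*
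$$0<(1-c_2)s_n\le\|g_n\|^2,\qquad q_n\le(1+c_2)s_n,\qquad s_i\pi_{i,n}\le Zs_n. \tag{2.4}$$

*Proof.* The second claim follows from the first. Note that $s_0=\|g_0\|^2$ and $s_n=\|g_n\|^2-\beta_n\langle g_n,d_{n-1}\rangle$.

In variant (DY), suppose that $s_{n-1}>0$. The denominator of $\beta_n^{DY}$ is $\langle g_n,d_{n-1}\rangle+s_{n-1}\ge(1-c_2)s_{n-1}>0$. Hence $\beta_n\le\beta_n^{DY}$ is equivalent to $\beta_ns_{n-1}\le s_n$. This gives $s_n>0$ if $\beta_n>0$, while $s_n=\|g_n\|^2$ if $\beta_n=0$. It also gives the third claim, and $s_n\le\|g_n\|^2+c_2s_n$.

In variant (FR), we have $\big|s_n/\|g_n\|^2-1\big|\le c_2s_{n-1}/\|g_{n-1}\|^2$. By induction,
$$\frac{1-2c_2}{1-c_2}\le\frac{s_n}{\|g_n\|^2}\le\frac1{1-c_2}.$$
The third claim follows from this and $\pi_{i,n}\le\|g_n\|^2/\|g_i\|^2$. ∎

## 3. The nonlinear conjugate gradient method

Let $B_\rho(x)$ denote the closed ball of radius $\rho$ around $x$.

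**Assumption 3.1.**

(a) $F$ is continuously Fréchet differentiable on an open set containing $B_{2\rho}(x_0)$, and (1.1) has a solution in $B_\rho(x_0)$.

(b) Condition (1.2) holds for all $x,\bar x\in B_{2\rho}(x_0)$.

Let $S$ be the set of solutions in $B_{2\rho}(x_0)$. By (1.2), $S=(\hat x+\ker F'(\hat x))\cap B_{2\rho}(x_0)$ for each $\hat x\in S$. Thus $S$ has a unique element $x^\dagger$ closest to $x_0$. It satisfies $\|x^\dagger-x_0\|\le\rho$ and $x^\dagger-x_0\perp\ker F'(x^\dagger)$.

We allow $\delta=0$, and we suppress the dependence of the iterates on the data. Put $r_n=F(x_n)-y^\delta$ and $a_n=\|r_n\|^2$. If $x_n\in B_{2\rho}(x_0)$, $\|r_n\|>\tau\delta$ and $\hat x\in S$, then (1.2) gives
$$\langle g_n,x_n-\hat x\rangle\ge a_n-\|r_n\|\big(\delta+\eta(\|r_n\|+\delta)\big)\ge\kappa a_n,\qquad \kappa:=1-\eta-\frac{1+\eta}\tau. \tag{3.1}$$
By (2.2), the error therefore stays bounded as long as $q_i\mu_{i,N}\le2\kappa a_i$. Lemma 2.2 bounds $s_i\mu_{i,N}$ by $Z\sum_{n\ge i}\alpha_ns_n$, and an Armijo condition bounds this sum by a multiple of $a_i$. This suggests the following algorithm.

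**Algorithm 1** (Nonlinear CG with the discrepancy principle). Fix $\tau>1$, $c_1,c_2\in(0,1)$, $c_3\ge c_1$, and one of the variants (DY) and (FR). For $n=0,1,\dots$ perform these steps.

(i) If $\|r_n\|\le\tau\delta$, set $n_\delta=n$ and stop.

(ii) Compute $g_n=F'(x_n)^*r_n$. If $n\ge1$, choose $\beta_n\in[0,\beta_n^{DY}]$ or $\beta_n\in[0,\beta_n^{FR}]$, according to the variant. Set $d_n=-g_n+\beta_nd_{n-1}$.

(iii) Choose $\alpha_n>0$ such that $x_{n+1}=x_n+\alpha_nd_n$ satisfies
$$2c_1\alpha_ns_n\le a_n-a_{n+1}\le2c_3\alpha_ns_n, \tag{3.2}$$
$$\langle g_{n+1},d_n\rangle\ge-c_2s_n\ \text{ in (DY)},\qquad |\langle g_{n+1},d_n\rangle|\le c_2s_n\ \text{ in (FR)}. \tag{3.3}$$

We call such a step size *admissible*. A *run* is any sequence produced by admissible choices and continued until (i) applies. If (i) never applies, we set $n_\delta=\infty$. Throughout we require
$$\Gamma:=\frac{Z(1+c_2)}{2c_1}<2\kappa, \tag{3.4}$$
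and we put $c_0=2\kappa-\Gamma$. Both $\Gamma$ and $c_0$ lie in $(0,2)$.

**Remark 3.1.** The left inequality in (3.2), together with (3.3), is the Wolfe rule. The right inequality is a Goldstein condition, in which $c_3$ may be as large as one likes.

The condition on $\tau$ in (1.3) says exactly that $\kappa>1/2$. In that case (3.4) holds in variant (DY) whenever $1/(4\kappa-1)<c_1=c_2<1$. So $c_1$ must be much larger than is customary in optimization.

Step (ii) includes the pure Dai–Yuan and Fletcher–Reeves methods and arbitrary restarts. It also includes the hybrid methods that truncate the Hestenes–Stiefel or Polak–Ribière coefficient to the stated intervals [4, 9].

Define
$$M_N=\sum_{i<N}\big(c_0a_i\mu_{i,N}+q_i^-\mu_{i,N}^2\big),$$
which is nondecreasing in $N$. The following result shows that the iterates stay in the ball and that the line search can be carried out.

**Proposition 3.2.** *Let Assumption 3.1 and (3.4) hold. Suppose that steps $0,\dots,n-1$ have been performed and $\|r_n\|>\tau\delta$. Then $s_n>0$.*

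*Put $t_n^+=a_n/(2c_1s_n)$ and $N=n+1$. Let $\alpha_n$ be any number in $[0,t_n^+]$, admissible or not. Then $x_N\in B_\rho(x^\dagger)$, and*
$$q_i^+\mu_{i,N}\le\Gamma a_i\quad(i<N), \tag{3.5}$$
$$\|x_N-\hat x\|^2+M_N\le\|x_0-\hat x\|^2\quad(\hat x\in S). \tag{3.6}$$
*Every admissible step size lies in $(0,t_n^+]$. In variant (DY) with $c_1\le c_2$, an admissible step size exists.*

*Proof.* We argue by induction, so $x_0,\dots,x_n\in B_\rho(x^\dagger)\subset B_{2\rho}(x_0)$. By (3.1), $g_0,\dots,g_n$ are nonzero, and Lemma 2.2 applies. From (3.2) and $\alpha_n\le t_n^+$ we get
$$s_i\mu_{i,N}\le Z\sum_{j=i}^n\alpha_js_j\le Z\,\frac{(a_i-a_n)+a_n}{2c_1}=\frac{Za_i}{2c_1}.$$
Together with (2.4), this proves (3.5). Inserting (3.1) and (3.5) into (2.2) with $k=0$ and $z=\hat x$ proves (3.6). The choice $\hat x=x^\dagger$ shows that $x_N\in B_\rho(x^\dagger)$. Since $a_{n+1}\ge0$, condition (3.2) forces $\alpha_n\le t_n^+$, which closes the induction.

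For the last claim, consider
$$\psi(t)=\|F(x_n+td_n)-y^\delta\|^2-a_n+2c_1ts_n,\qquad 0\le t\le t_n^+.$$
We have $\psi(0)=0$, $\psi'(0)=-2(1-c_1)s_n<0$ and $\psi(t_n^+)\ge0$. Let $\alpha_n$ be the smallest positive zero of $\psi$. Then (3.2) holds. Moreover $\psi'(\alpha_n)\ge0$, which means that $\langle g_{n+1},d_n\rangle\ge-c_1s_n\ge-c_2s_n$. ∎

For variant (FR), the existence of admissible step sizes is proved in section 4.

We record two consequences, in terms of $D_n=\sum_{i\le n}\pi_{i,n}a_i$. Exchanging the order of summation and using (3.6), we have
$$\sum_{n<N}\alpha_nD_n=\sum_{i<N}a_i\mu_{i,N}\le\rho^2/c_0. \tag{3.7}$$
From (2.1), (2.4) and the monotonicity of $a_n$, we have
$$a_n\|d_n\|^2\le2Zs_nD_n. \tag{3.8}$$

### 3.1. Convergence analysis

The next lemma replaces the monotonicity of the error. The quantity
$$G_0=0,\qquad G_k=a_kD_{k-1}/s_{k-1}\quad(k\ge1)$$
measures how much harm the momentum accumulated before step $k$ can still do.

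**Lemma 3.3.** *Let Assumption 3.1 and (3.4) hold. For every run, all integers $0\le k\le N\le n_\delta$ and all $\hat x\in S$,*
$$\|x_N-x_k\|^2\le\frac6{c_0}(M_N-M_k), \tag{3.9}$$
$$\|x_N-\hat x\|^2+c_0\sum_{i=k}^{N-1}a_i\mu_{i,N}\le\|x_k-\hat x\|^2+8G_k. \tag{3.10}$$

*Proof.* Take $z=x_N$ in (2.2). For $i<N$, condition (1.2) gives $b_i\le(1+\eta)\|r_i\|\,\|r_i-r_N\|\le3a_i$. Hence
$$\|x_k-x_N\|^2\le\sum_{i<N}\big(6a_i(\mu_{i,N}-\mu_{i,k})+q_i^-(\mu_{i,N}^2-\mu_{i,k}^2)\big),$$
which implies (3.9).

Next take $z=\hat x$ in (2.2). By (3.1) and (3.5), a term with $i\ge k$ is at least $c_0a_i\mu_{i,N}$. A term with $i<k$ is at least $-2\Gamma a_i(\mu_{i,N}-\mu_{i,k})$. For such $i$, (2.4) and (3.2) give
$$\mu_{i,N}-\mu_{i,k}=\pi_{i,k-1}\sum_{n=k}^{N-1}\alpha_n\pi_{k-1,n}\le\pi_{i,k-1}\frac{Za_k}{2c_1s_{k-1}}\le\Gamma\pi_{i,k-1}\frac{a_k}{s_{k-1}}.$$
So the terms with $i<k$ add up to at least $-2\Gamma^2G_k\ge-8G_k$. ∎

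**Theorem 3.4.** *Let Assumption 3.1 and (3.4) hold. If $\delta>0$, every run stops after finitely many steps. If $\delta=0$, every run either stops at a solution or converges strongly to a solution in $S$.*

*Proof.* Consider an infinite run. The sequence $M_N$ is nondecreasing and bounded, so by (3.9) $x_n$ converges strongly to some $x_*\in B_\rho(x^\dagger)$. Both assertions follow once we show that $a_n\to0$.

Suppose that $\lim a_n>0$. By continuity, $g_n$ converges to some $g_*$, and $g_*\ne0$ by (3.1). From (3.3) we have
$$(1-c_2)s_n\le\|g_{n+1}-g_n\|\,\|d_n\|,$$
so $\|d_n\|/s_n\to\infty$.

Choose $m$ such that $\|g_i-g_*\|\le\frac14\|g_*\|$ for $i\ge m$. Then $\langle g_i,g_n\rangle\ge\frac7{16}\|g_*\|^2$ for $i,n\ge m$. In the expansion $-d_n/s_n=\sum_{i\le n}\pi_{i,n}g_i/s_n$, the terms with $i<m$ have total norm at most $C_m=Z\sum_{i<m}\|g_i\|/s_i$, by (2.4). Let $W_n=\sum_{i=m}^n\pi_{i,n}/s_n$. Taking the inner product of the expansion with $g_n$ gives
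$$1\ge\tfrac7{16}\|g_*\|^2W_n-C_m\|g_n\|.$$
Thus $W_n$ is bounded, and so is $\|d_n\|/s_n\le C_m+\frac54\|g_*\|W_n$. This is a contradiction. ∎

If $\nabla f$ has Lipschitz constant $L_f$ on the ball, then (3.3) and (3.8) give $(1-c_2)a_n\le2ZL_f\alpha_nD_n$. By (3.7), every run then has $n_\delta=O(\delta^{-2})$.

### 3.2. Regularization property

The choices in Algorithm 1 need not depend continuously on the data. We therefore use compactness in place of the usual stability result. Consider data $y^{(l)}$ with noise levels $0<\delta_l\to0$. For each $l$, take any run $\{x_n^{(l)}\}$, with stopping index $n_l$.

**Lemma 3.5.** *Let Assumption 3.1 and (3.4) hold. There are a subsequence and a run $\{x_n\}$ for exact data, with stopping index $n_*\le\infty$, such that the following holds along the subsequence. For every integer $k\le n_*$, we have $n_l\ge k$ for large $l$, $x_k^{(l)}\to x_k$ and $G_k^{(l)}\to G_k$.*

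*Proof.* Suppose that steps $0,\dots,n-1$ of the exact run have been constructed. Suppose also that, along a subsequence, the noisy iterates converge up to index $n$, and the directions and coefficients converge up to index $n-1$. Then $G_n^{(l)}\to G_n$, because $s_{n-1}>0$ when $n\ge1$. If $F(x_n)=y$, set $n_*=n$.

Otherwise $r_n^{(l)}\to r_n\ne0$, so $n_l>n$ for large $l$, and $g_n^{(l)}\to g_n$. For $n\ge1$, the denominator of the upper bound on $\beta_n^{(l)}$ converges to a limit that is at least $(1-c_2)s_{n-1}>0$. Along a further subsequence, $\beta_n^{(l)}$ thus converges to a coefficient $\beta_n$ allowed in step (ii). Then $d_n^{(l)}\to d_n$, and $s_n^{(l)}\to s_n$, which is positive by Proposition 3.2.

The step sizes $\alpha_n^{(l)}\le a_n^{(l)}/(2c_1s_n^{(l)})$ are therefore bounded, and we may assume that they converge to some $\alpha_n\ge0$. Conditions (3.2) and (3.3) pass to the limit. If $\alpha_n=0$, then (3.3) would give $s_n\le c_2s_n$, so $\alpha_n>0$. Induction and a diagonal argument finish the proof. ∎

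**Theorem 3.6.** *Let Assumption 3.1 and (3.4) hold. Every subsequence of $\{x_{n_l}^{(l)}\}$ has a further subsequence that converges strongly to a solution in $S$. In particular, $\operatorname{dist}(x^{(l)}_{n_l},S)\to0$.*

*If $\ker F'(x^\dagger)\subset\ker F'(x)$ for all $x\in B_{2\rho}(x_0)$, then $x_{n_l}^{(l)}\to x^\dagger$.*

*Proof.* Apply Lemma 3.5 to the given subsequence. Let $x_*\in S$ be the last iterate or the limit of the exact run, as provided by Theorem 3.4. By (3.10), for every integer $k\le n_*$,
$$\limsup_{l\to\infty}\|x_{n_l}^{(l)}-x_*\|^2\le\|x_k-x_*\|^2+8G_k. \tag{3.11}$$

*Case 1: $n_*<\infty$.* The right-hand side of (3.11) vanishes for $k=n_*$.

*Case 2: $n_*=\infty$.* Here $0<a_k\to0$. The right inequality in (3.2), together with (3.7), gives
$$\sum_{k\ge1}G_k\log\frac{a_{k-1}}{a_k}\le\sum_{k\ge1}(a_{k-1}-a_k)\frac{D_{k-1}}{s_{k-1}}\le\frac{2c_3\rho^2}{c_0}.$$
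Since $\sum_k\log(a_{k-1}/a_k)=\infty$, we obtain $\liminf G_k=0$. Hence the right-hand side of (3.11) can be made arbitrarily small.

Under the kernel condition, every $g_n$ is orthogonal to $\ker F'(x^\dagger)$. Hence so are $x_*-x_0$ and $x_*-x^\dagger$. Since $x_*-x^\dagger$ also belongs to this kernel, $x_*=x^\dagger$. ∎

## 4. The Fletcher–Reeves method with classical step sizes

Let $v_n=F'(x_n)d_n$. We consider the two classical step sizes.

- *Exact line search:* $\alpha_n$ is a local minimizer of $\varphi(t)=f(x_n+td_n)$ on the set of $t\ge0$ with $x_n+td_n\in B_{2\rho}(x_0)$.
- *Linearized step size:* $\alpha_n=t_n^*:=s_n/\|v_n\|^2$, which minimizes $\|r_n+tv_n\|$.

We use the strong form of the tangential cone condition; see [13, 18].

**Assumption 4.1.** Assumption 3.1(a) holds, and for all $x,\bar x\in B_{2\rho}(x_0)$,
$$\|F(x)-F(\bar x)-F'(x)(x-\bar x)\|\le K\|x-\bar x\|\,\|F(x)-F(\bar x)\|. \tag{4.1}$$

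For small $K\rho$ this gives (1.2) with $\eta=4K\rho$. In this section $\tau>2$ is fixed, and $C$ denotes positive constants that depend only on $\tau$. The phrase "$K\rho$ is small" means that $K\rho$ is below a positive threshold depending only on $\tau$. For a given $F$, this asks that $x_0$ be close to a solution.

**Theorem 4.1.** *Let Assumption 4.1 hold, let $\tau>2$, and let $K\rho$ be small. Consider (1.4) with $0\le\beta_n\le\beta_n^{FR}$ for all $n\ge1$, or with $0\le\beta_n\le\beta_n^{DY}$ for all $n\ge1$. Use either classical step size, and stop by the discrepancy principle.*

*Then the iteration is well defined, and it is a run of Algorithm 1 with parameters that depend only on $\tau$ and satisfy (3.4). Consequently Theorems 3.4 and 3.6 apply.*

*Proof.* Choose $c_2\in(0,\frac14)$ with $(1+c_2)/(1-2c_2)^2<2(1-1/\tau)$. Set $c_1=\frac12-c_2$ and $c_3=1$. For small $K\rho$, condition (3.4) holds in both variants, and $1/c_0\le C$.

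Suppose that steps $0,\dots,n-1$ were admissible and $\|r_n\|>\tau\delta$. Since $\langle r_n,v_n\rangle=-s_n<0$, we have $v_n\neq0$ and
$$t_n^*\le a_n/s_n=(1-2c_2)t_n^+.$$
Proposition 3.2, and hence (3.7), therefore applies to the trial step $t_n^*$. It gives $t_n^*D_n\le C\rho^2$. Now (3.8) yields
$$\|r_n\|\,\|d_n\|\le C\rho\|v_n\|. \tag{4.2}$$

Let $t>0$ be such that $x(t)=x_n+td_n\in B_{2\rho}(x_0)$. Put $\Delta=F(x(t))-F(x_n)$ and $v(t)=F'(x(t))d_n$. By (4.1), both $\|\Delta-tv_n\|$ and $\|\Delta-tv(t)\|$ are at most $Kt\|d_n\|\,\|\Delta\|$. Since $Kt\|d_n\|\le\eta\le\frac12$, it follows that $\|\Delta\|\le2t\|v_n\|$, and
$$\|\Delta-tv_n\|\le2\eta t\|v_n\|,\qquad\|v(t)-v_n\|\le4Kt\|d_n\|\,\|v_n\|\le4\eta\|v_n\|. \tag{4.3}$$
We have
$$\varphi'(t)+s_n-t\|v_n\|^2=\langle r_n,v(t)-v_n\rangle+\langle\Delta-tv_n,v(t)\rangle+t\langle v_n,v(t)-v_n\rangle.$$
By (4.2) and (4.3), there is a number $\varepsilon=CK\rho$ such that
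$$\Big|\frac{\varphi'(t)}{s_n}+1-\frac t{t_n^*}\Big|\le\varepsilon\frac t{t_n^*}. \tag{4.4}$$

We may assume that $3\varepsilon\le c_2$. Then $J=[t_n^*/(1+\varepsilon),\,t_n^*/(1-\varepsilon)]$ is contained in $(0,t_n^+)$. By (4.4), $\varphi'<0$ to the left of $J$ and $\varphi'>0$ to its right. So both classical step sizes lie in $J$, and exact line search gives $\varphi'(\alpha_n)=0$.

For $\alpha_n\in J$, inequality (4.4) and its integral give
$$|\langle g_{n+1},d_n\rangle|\le3\varepsilon s_n,\qquad|a_n-a_{n+1}-\alpha_ns_n|\le3\varepsilon\alpha_ns_n. \tag{4.5}$$
Hence $\alpha_n$ is admissible. ∎

In the rest of this section, $\delta>0$, $\beta_n=\beta_n^{FR}$, and the line search is exact. Then $\langle g_{n+1},d_n\rangle=0$, and for $i\le n<n_\delta$ we have
$$s_n=q_n=\|g_n\|^2,\qquad\pi_{i,n}=\frac{\|g_n\|^2}{\|g_i\|^2},\qquad \frac{\|g_n\|^2}{2\alpha_n}\le\|v_n\|^2\le\frac{2\|g_n\|^2}{\alpha_n}. \tag{4.6}$$
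In particular, $G_k=a_k\sum_{i<k}a_i/\|g_i\|^2$.

### 4.1. Convergence rate

We use the range invariance condition of [13].

**Assumption 4.2.** Let $A=F'(x^\dagger)$. For every $x\in B_{2\rho}(x_0)$, we have $F'(x)=R(x)A$ with a bounded operator $R(x)$ on $Y$ satisfying $\|R(x)-I\|\le K\|x-x^\dagger\|$. Moreover, $x_0-x^\dagger=A^*w$ for some $w\in Y$.

**Theorem 4.2.** *Let Assumptions 4.1 and 4.2 hold, let $\tau>2$, and let $K\rho$ be small. Then the Fletcher–Reeves method with exact line search satisfies*
$$\|x_{n_\delta}-x^\dagger\|\le C\sqrt{\|w\|\,\delta}.$$

*Proof.* Let $\sigma\ge\tau$ be a number to be fixed below; until then, $C$ is independent of $\sigma$. Put $\theta=K\rho+1/\sigma$. Let $N\ge1$ be such that $\|r_n\|>\sigma\delta$ for all $n<N$. Write
$$e_n=x_n-x^\dagger,\quad b_n=\langle g_n,e_n\rangle,\quad\mu_n=\mu_{n,N},\quad m_n=\sum_{i\le n}\mu_i,$$
$$T_n=\|g_n\|^2\mu_n=\sum_{j=n}^{N-1}\alpha_js_j,\qquad Q=m_{N-1}\|e_N\|^2+\sum_{n<N}\mu_na_nm_n .$$

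*Step 1: estimates in $X$.* By (1.2) and (4.5),
$$|b_n-a_n|\le C\theta a_n,\qquad |T_n-(a_n-a_N)|\le3\varepsilon T_n.$$
For $i\le n$ we have $(a_n-a_N)/(a_i-a_N)\le a_n/a_i$. Therefore
$$\mu_n\pi_{i,n}=\mu_iT_n/T_i\le C\mu_ia_n/a_i. \tag{4.7}$$
Identity (2.2) with $k=n$ and $z=x^\dagger$ reads
$$\|e_n\|^2=\|e_N\|^2+\sum_{i=n}^{N-1}\mu_i(2b_i-T_i)+\sum_{i<n}\mu_n\pi_{i,n}(2b_i-2T_i+T_n).$$
By (2.1) and (4.6), $\|d_j\|^2=s_j\sum_{i\le j}\pi_{i,j}$. Inserting this into (2.3) and solving that recursion gives
$$-\beta_n\langle d_{n-1},e_n\rangle=\gamma_n-b_n=\sum_{i<n}\pi_{i,n}(b_i-T_i+T_n).$$
Hence $E_n:=\|e_n\|^2+\mu_n\beta_n\langle d_{n-1},e_n\rangle$ satisfies
$$E_n=\|e_N\|^2+\sum_{i=n}^{N-1}\mu_i(2b_i-T_i)+\sum_{i<n}\mu_n\pi_{i,n}(b_i-T_i).$$
Here $2b_i-T_i\ge(1-C\theta)a_i$ and $b_i-T_i\ge-C\theta a_i$. Multiply the formulas for $\|e_n\|^2$ and $E_n$ by $\mu_n$ and sum over $n<N$. Using (4.7) and $\sum_n\mu_n\sum_{i\ge n}\mu_ia_i=\sum_i\mu_ia_im_i$, we obtain
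$$\sum_{n<N}\mu_n\|e_n\|^2\le CQ,\qquad\sum_{n<N}\mu_nE_n\ge(1-C\theta)Q. \tag{4.8}$$
Since $m_{N-1}^2\le2\sum_n\mu_nm_n$, we also have
$$\sigma\delta\,m_{N-1}\le\sqrt{2Q}. \tag{4.9}$$

*Step 2: the same recursion in $Y$.* Define $w_0=w$, $u_{-1}=0$ and
$$p_n=R(x_n)^*r_n,\qquad u_n=-p_n+\beta_nu_{n-1},\qquad w_{n+1}=w_n+\alpha_nu_n.$$
Then $g_n=A^*p_n$, $d_n=A^*u_n$ and $e_n=A^*w_n$. Put
$$\xi_n=p_n-Ae_n=(R(x_n)^*-I)r_n+(F(x_n)-y-Ae_n)+(y-y^\delta).$$
By Assumption 4.2 and (4.1),
$$\|\xi_n\|\le3K\|e_n\|\,\|r_n\|+\delta\le C\theta\|r_n\|.$$
Lemma 2.1, applied to $(p_n,u_n,w_n)$ with $k=0$ and $z=0$, gives
$$\|w\|^2-\|w_N\|^2=\sum_{n<N}\mu_n\Big(2E_n-\mu_n\|p_n\|^2+2\langle\xi_n,\,w_n+\mu_n\beta_nu_{n-1}\rangle\Big).$$
We estimate the terms as follows.

- Since $\|p_n\|\le(1+K\rho)\|r_n\|$, we have $\sum_n\mu_n^2\|p_n\|^2\le(1+C\theta)Q$.
- By (4.7), $\mu_n\beta_n\|u_{n-1}\|\le\sum_{i<n}\mu_n\pi_{i,n}\|p_i\|\le C\|r_n\|m_n$. So the terms containing $u_{n-1}$ add up to at most $C\theta Q$ in absolute value.
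- By the Cauchy–Schwarz inequality, (3.7), (4.8) and (4.9),
$$\sum_n\mu_n\|\xi_n\|\le3K\Big(\sum_n\mu_na_n\Big)^{1/2}\Big(\sum_n\mu_n\|e_n\|^2\Big)^{1/2}+\delta m_{N-1}\le C\theta\sqrt Q.$$

With (4.8) and Young's inequality, we arrive at
$$\|w_N\|^2+(1-C\theta)Q\le\|w\|^2+C\theta\max_{n<N}\|w_n\|^2.$$
Fix $\sigma$ large and take $K\rho$ small, so that $C\theta\le\frac12$. Induction on $N$ then gives
$$\|w_N\|^2+\tfrac12Q\le2\|w\|^2. \tag{4.10}$$

*Step 3: conclusion.* Let $N$ and $k$ be the first indices at which the residual norm is at most $\sigma\delta$ and $2\sigma\delta$, respectively. Then $k\le N\le n_\delta$. By (4.10), which is not needed if $k=0$, and by (1.2),
$$\|e_k\|^2=\langle w_k,Ae_k\rangle\le C\|w\|\delta.$$
For $i<k$ we have $T_i\ge\frac12(a_i-a_N)\ge\frac38a_i$. So (4.9) and (4.10) give
$$\sum_{i<k}\frac{a_i}{\|g_i\|^2}\le\frac{C\|w\|}\delta,\qquad\text{and hence}\qquad\|e_k\|^2+8G_k\le C\|w\|\delta. \tag{4.11}$$
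The assertion follows from (3.10). ∎

### 4.2. The number of iterations

**Assumption 4.3.** $F$ is three times continuously differentiable near $B_{2\rho}(x_0)$. For all $x$ in this ball and all $h,z\in X$, we have $\|F'(x)\|\le L$ and
$$\|F''(x)(h,z)\|\le K\big(\|h\|\,\|F'(x)z\|+\|z\|\,\|F'(x)h\|\big),$$
$$\|F'''(x)(h,h,z)\|\le K^2\|h\|\big(\|h\|\,\|F'(x)z\|+\|z\|\,\|F'(x)h\|\big).$$

On a quadratic function, an incorrect direction affects all later CG steps; see Powell [21]. The proof below measures the loss of conjugacy by one number $\omega_n$. This number is constant on a quadratic function, and we bound its growth by the length of the path.

**Theorem 4.3.** *Let Assumptions 4.1 and 4.3 hold, let $\tau>2$, and let $K\rho$ be small. Suppose that $n_\delta\ge1$, and put $\Lambda=\log(eL\rho/\delta)$. Then the Fletcher–Reeves method with exact line search satisfies*
$$n_\delta\le C\,\frac{L\rho}\delta\,\exp\big(CK\rho\sqrt\Lambda\big).$$
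*If Assumption 4.2 also holds, then*
$$n_\delta\le CL\Big(\frac{\|w\|\Lambda}\delta\Big)^{1/2}\exp\big(CK\rho\sqrt\Lambda\big).$$

*Proof.* For $n<n_\delta$ we have $\|r_n\|\le L\rho+\delta$ and $\|r_n\|>2\delta$. Hence $2\delta<\|r_n\|\le2L\rho$. Put $\ell_n=\alpha_n\|d_n\|$, so that $\ell_n\le2\rho$.

*Step 1: the length of the path.* By (3.2),
$$\sum_{n<n_\delta}\frac{\alpha_ns_n}{a_n}\le C\sum_{n<n_\delta}\Big(1-\frac{a_{n+1}}{a_n}\Big)\le C\Big(1+\log\frac{a_0}{a_{n_\delta-1}}\Big)\le C\Lambda. \tag{4.12}$$
By (3.8), $\ell_n^2\le C(\alpha_ns_n/a_n)(\alpha_nD_n)$. The Cauchy–Schwarz inequality and (3.7) then give
$$\sum_{n<n_\delta}\ell_n\le C\rho\sqrt\Lambda. \tag{4.13}$$

*Step 2: the third derivative of $f$.* Let $m<n_\delta$, let $x$ lie on the segment $[x_m,x_{m+1}]$, and let $\bar x$ be either endpoint. We claim that, for all $z\in X$,
$$|f'''(x)(d_m,d_m,z)|\le CK\|v_m\|\big(\|d_m\|\,\|F'(\bar x)z\|+\|z\|\,\|v_m\|\big). \tag{4.14}$$
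Indeed, with all derivatives taken at $x$,
$$f'''(h,h,z)=2\langle F''(h,z),F'h\rangle+\langle F''(h,h),F'z\rangle+\langle F'''(h,h,z),F(x)-y^\delta\rangle.$$
On the segment, $\|F'(x)d_m\|\le C\|v_m\|$ by (4.3), and $\|F(x)-y^\delta\|\le\|r_m\|$ by integrating (4.4). Assumption 4.3 and (4.2) therefore give (4.14) with $\|F'(\bar x)z\|$ replaced by $V$, the maximum of $\|F'(\cdot)z\|$ over the segment.

Integrating $F''(d_m,z)$ along the segment gives
$$V\le\|F'(\bar x)z\|+K\ell_mV+CK\alpha_m\|z\|\,\|v_m\|.$$
Since $K\ell_m\le\frac12$, we get $\|d_m\|V\le2\|d_m\|\,\|F'(\bar x)z\|+C\|z\|\,\|v_m\|$. This proves (4.14).

*Step 3: the loss of conjugacy.* For $1\le n\le n_\delta$, define
$$\omega_n=\frac{\langle g_n,g_{n-1}\rangle}{\alpha_{n-1}\|g_{n-1}\|^2}.$$
We have $\omega_1=0$, because $d_0=-g_0$. Fix $1\le n<n_\delta$, and put
$$H=f''(x_n),\qquad h_n=\frac{H(d_n,d_{n-1})}{\|g_{n-1}\|^2},\qquad P_n=\frac1{\alpha_n}+\frac{\beta_n}{\alpha_{n-1}}.$$
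Using $\beta_nd_{n-1}=d_n+g_n$, the exact line search and (4.6), we find
$$\omega_{n+1}=\frac{\langle g_{n+1}-g_n,d_{n-1}\rangle}{\alpha_n\|g_{n-1}\|^2},\qquad\omega_n=\frac{\langle g_n-g_{n-1},d_n\rangle}{\alpha_{n-1}\|g_{n-1}\|^2}.$$
Since $H$ is symmetric, the Taylor expansions of both expressions at $x_n$ have the same leading term $h_n$. We bound the remainders by (4.14) with $\bar x=x_n$, using $\|F'(x_n)d_{n-1}\|\le C\|v_{n-1}\|$. Thus $|\omega_{n+1}-h_n|+|\omega_n-h_n|$ is at most
$$\frac{CK}{\|g_{n-1}\|^2}\Big((\ell_{n-1}+\ell_n)\|v_n\|\,\|v_{n-1}\|+\alpha_n\|d_{n-1}\|\,\|v_n\|^2+\alpha_{n-1}\|d_n\|\,\|v_{n-1}\|^2\Big).$$
By (4.6), the three terms in the bracket, divided by $\|g_{n-1}\|^2$, are at most $(\ell_{n-1}+\ell_n)P_n$, $2\ell_{n-1}P_n$ and $2\ell_nP_n$, respectively. Hence
$$|\omega_{n+1}-h_n|+|\omega_n-h_n|\le CK(\ell_{n-1}+\ell_n)P_n. \tag{4.15}$$

*Step 4: a lower bound for the step sizes.* We have $H(z,z)=\|F'(x_n)z\|^2+\langle r_n,F''(x_n)(z,z)\rangle$. For $m\in\{n-1,n\}$, Assumption 4.3, (4.2), (4.3) and (4.6) give
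$$H(d_m,d_m)\ge(1-CK\rho)\|v_m\|^2\ge\frac{\|g_m\|^2}{4\alpha_m}.$$
Also $H(g_n,g_n)\le(1+4K\rho)L^2\|g_n\|^2\le2L^2\|g_n\|^2$. Expanding $H(g_n,g_n)$ with $g_n=\beta_nd_{n-1}-d_n$, we obtain
$$\tfrac14P_n-2h_n\le2L^2.$$
For small $K\rho$, this and (4.15) give $P_n\le16(L^2+\omega_n)$. A second use of (4.15) yields
$$0<L^2+\omega_n,\qquad L^2+\omega_{n+1}\le\big(1+CK(\ell_{n-1}+\ell_n)\big)(L^2+\omega_n).$$
Recall that $\omega_1=0$, and note that $1/\alpha_0\le2L^2$ by (4.6). With (4.13) we conclude that
$$\frac1{\alpha_n}\le\Omega:=16L^2\exp\big(CK\rho\sqrt\Lambda\big),\qquad 0\le n<n_\delta. \tag{4.16}$$

*Step 5: counting.* Let $\tau'=(\tau+2)/2$. By Theorem 4.1 with $\tau'$ in place of $\tau$, the iteration can be continued to a first index $N\ge n_\delta$ with $\|r_N\|\le\tau'\delta$. For $i<n_\delta$, (3.2) and (4.6) give
$$\mu_{i,N}\ge\frac{a_i-a_N}{2\|g_i\|^2}\ge\frac{a_i}{C\|g_i\|^2}. \tag{4.17}$$
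So (3.7) yields $\sum_{i<n_\delta}a_i^2/\|g_i\|^2\le C\rho^2$. On the other hand, by (4.16) and (3.2),
$$\sum_{i<n_\delta}\frac{\|g_i\|^2}{a_i^2}\le C\Omega\sum_{i<n_\delta}\frac{a_i-a_{i+1}}{a_i^2}\le\frac{C\Omega}{a_{n_\delta-1}}\le\frac{C\Omega}{\delta^2}.$$
The product of these two sums is at least $n_\delta^2$. This proves the first bound.

For the second bound, take $k$ as in (4.11). By (4.17), (3.10) and (4.11),
$$\sum_{k\le i<n_\delta}\frac{a_i}{\|g_i\|^2}\le\frac C{\delta^2}\sum_{i=k}^{N-1}a_i\mu_{i,N}\le\frac{C\|w\|}\delta.$$
By (4.11), the sum over $i<k$ obeys the same bound. Finally, (4.12) and (4.16) give $\sum_{i<n_\delta}\|g_i\|^2/a_i\le C\Omega\Lambda$. The Cauchy–Schwarz inequality completes the proof. ∎

## 5. Examples

### 5.1. Identification of a potential

Let $U\subset\mathbb R^d$, $d\le3$, be a bounded smooth domain, and let $f_0\in L^2(U)$. Take $X=Y=L^2(U)$ and
$$F(c)=\mathcal T(c)^{-1}f_0,\qquad\mathcal T(c)=-\Delta+c:\ H^2(U)\cap H_0^1(U)\to L^2(U).$$
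This is a standard test problem [13, 18].

Let $c^\dagger\in L^2(U)$ be nonnegative. Since $H^2(U)\subset L^\infty(U)$, the operator $\mathcal T(c)$ is invertible for $c$ in an $L^2$-neighbourhood of $c^\dagger$. On this neighbourhood $F$ is smooth, and $\|\mathcal T(c)^{-1}\phi\|_{L^\infty}\le C_0\|\phi\|_{L^2}$ uniformly. By symmetry, $\|\mathcal T(c)^{-1}\phi\|_{L^2}\le C_0\|\phi\|_{L^1}$.

The equation $\mathcal T(c)F(c)=f_0$ and its derivatives give
$$\begin{aligned}
\mathcal T(c)\big(F(c)-F(\bar c)-F'(c)(c-\bar c)\big)&=(c-\bar c)\big(F(c)-F(\bar c)\big),\\
\mathcal T(c)F''(c)(h,z)&=-hF'(c)z-zF'(c)h,\\
\mathcal T(c)F'''(c)(h,h,z)&=-2hF''(c)(h,z)-zF''(c)(h,h).
\end{aligned}$$
Estimating the right-hand sides in $L^1$ verifies Assumptions 4.1 and 4.3 with $K=2C_0$. Hence, from every initial guess sufficiently close to $c^\dagger$, the Fletcher–Reeves method with exact line search regularizes this problem and stops after at most $\delta^{-1-o(1)}$ steps.

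### 5.2. Nonlinear observation of a linear transform

Let $F(x)=\Phi(\mathcal Kx)$, where $\mathcal K:X\to Y$ is a compact linear operator. Suppose that $\Phi:Y\to Y$ is of class $C^3$ and that $\Phi'(\mathcal Kx^\dagger)$ is boundedly invertible.

Near $x^\dagger$, the quantities $\|\mathcal Kh\|$ and $\|F'(x)h\|$ are comparable, and so are $\|\mathcal K(x-\bar x)\|$ and $\|F(x)-F(\bar x)\|$. The chain rule and Taylor's formula then give Assumptions 4.1 and 4.3. The range invariance in Assumption 4.2 holds with $R(x)=\Phi'(\mathcal Kx)\Phi'(\mathcal Kx^\dagger)^{-1}$. So all results of section 4 apply when $x_0-x^\dagger$ is small and lies in the range of $\mathcal K^*$.

## 6. Conclusion

Summing the momentum recursion of [10, 17] over the iteration history gives an error estimate that does not require the error to decrease at each step. With it we have shown that the Dai–Yuan and Fletcher–Reeves methods, without restarts, regularize nonlinear ill-posed problems. Under additional conditions, the Fletcher–Reeves method attains the optimal benchmark rate and, up to a subpolynomial factor, the iteration bounds of linear CG.

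Several questions are not settled here. The untruncated Polak–Ribière coefficient may exceed $\beta_n^{FR}$ and is not covered. For exact line search we needed (4.1) rather than (1.2). We have treated only the benchmark source condition, and we do not know whether the exponential factor in Theorem 4.3 can be removed.
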